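\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bv}{\mathbf v}
\newcommand{\bt}{\mathbf t}
\newcommand{\bs}{\mathbf s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\title{Convex valuations invariant under discrete subgroups\\ of the Lorentz group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alesker and Faifman proved that a continuous, translation-invariant, Lorentz-invariant valuation on $\R^n$ has no components of degree $1,\dots,n-2$. We show that for a discrete group $\Gamma$ of Lorentz transformations with full limit set, the same conclusion holds if and only if $\sum_{\gamma\in\Gamma}\|\gamma\|^{-1}=\infty$. In degree one we decide the question for every discrete group. We also prove the conclusion for all lattices and many thin groups in any indefinite signature, and we construct invariant valuations of all degrees when the limit set has box dimension less than one.
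\end{abstract}

\section{Introduction}

The purpose of this paper is to extend the classification of Lorentz-invariant valuations from the Lorentz group to its discrete subgroups.

Let $V=\R^n$, $n\ge3$. A valuation is a complex-valued function $\phi$ on the convex compact subsets of $V$ such that $\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ when $K\cup L$ is convex. By McMullen's theorem \cite{McM77}, the space of continuous translation-invariant valuations is the direct sum of the spaces $\Val_k$ of $k$-homogeneous ones, $0\le k\le n$. The Euler characteristic spans $\Val_0$, and the volume spans $\Val_n$. We write $\Val_k^\Gamma$ for the invariants of a linear group $\Gamma$.

Hadwiger \cite{Had} found these invariants for $SO(n)$. Alesker \cite{Al} showed that for a compact group they form a finite-dimensional space exactly when the group is transitive on the sphere. Among the non-compact groups, $SL_n(\R)$ was treated by Ludwig and Reitzner \cite{LR}, and $SL_m(\mathbb C)$ in \cite{ABDK}; see also \cite{BFK} for smooth bi-invariant valuations on Lie groups. The results closest to ours concern the identity component $G=SO^+(p,q)$ of the group of an indefinite quadratic form $Q$. Alesker and Faifman \cite{AF} proved for $q=1$ that
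\begin{equation}\label{eq:AF}
\Val_k^G=0\qquad(1\le k\le n-2),
\end{equation}
and that $\dim\Val_{n-1}^G=3$. Bernig and Faifman \cite{BF} extended \eqref{eq:AF} to all $p,q\ge1$. These proofs first reduce to a finite-dimensional space of candidates. For a discrete subgroup of the Lorentz group there is no such reduction: it acts properly on the timelike lines, so already in degree one Klain's bundle has an infinite-dimensional space of invariant sections.

To state our results, let $Q=x_1^2+\dots+x_{n-1}^2-x_n^2$, and let $\HH$ be the sheet of $\{Q=-1\}$ through $o=(0,\dots,0,1)$. A discrete group $\Gamma\subset SO^+(n-1,1)$ has a limit set $\Lambda$ in the sphere $\partial\HH=S^{n-2}$ of null lines. It is \emph{of the first kind} if $\Lambda=S^{n-2}$. Lattices and their non-trivial normal subgroups are examples. The Poincar\'e series of $\Gamma$ is
\[
\cP_\Gamma(\alpha)=\sum_{\gamma\in\Gamma}\|\gamma\|^{-\alpha}=\sum_{\gamma\in\Gamma}e^{-\alpha\dist(o,\gamma o)}.
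\]

\begin{thm}\label{thm:first}
Let $\Gamma\subset SO^+(n-1,1)$ be a discrete group of the first kind.
\begin{enumerate}
\item[(a)] $\Val_k^\Gamma=0$ for $2\le k\le n-2$.
\item[(b)] $\Val_1^\Gamma=0$ if $\cP_\Gamma(1)=\infty$. Otherwise $\dim\Val_1^\Gamma=\infty$.
\item[(c)] The elements of $\Val_{n-1}^\Gamma$ are the integrals $\int\beta\,dS_K$ against the surface area measure, where $\beta$ is a continuous, positively $1$-homogeneous, $\Gamma$-invariant function on $V^*$ which is a multiple of $\sqrt Q$ on $\{Q\ge0\}$. Thus $\Val_{n-1}^\Gamma\cong\mathbb C\oplus C_0(\Gamma\backslash\HH)\oplus C_0(\Gamma\backslash\HH)$.
\end{enumerate}
\end{thm}

The second result makes no assumption on the limit set. For $n=3$ it determines all discrete groups that satisfy \eqref{eq:AF}.

\begin{thm}\label{thm:growth}
Let $\Gamma\subset SO^+(n-1,1)$ be discrete and $k\ge1$. If $\Gamma$ acts irreducibly on $V$ and $\cP_\Gamma(k)=\infty$, then $\Val_k^\Gamma=0$. For $k=1$ both conditions are necessary, and $\cP_\Gamma(1)<\infty$ implies $\dim\Val_1^\Gamma=\infty$.
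\end{thm}

The third holds in any signature. Its proof does not use \cite{AF,BF}, and the case $\Gamma=G$ is \eqref{eq:AF}. By a standard $SO^+(2,1)$ we mean the group of a subspace of signature $(2,1)$, acting trivially on the orthogonal complement.

\begin{thm}\label{thm:lattice}
Let $p\ge2$, $q\ge1$, and let $\Gamma\subset SO^+(p,q)$ be closed and Zariski dense. Then $\Val_k^\Gamma=0$ for all $1\le k\le n-2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma$ has finite covolume (Zariski density is then automatic, by Borel's theorem);
\item[(b)] $\Gamma$ contains a lattice of a standard $SO^+(2,1)$;
\item[(c)] $q=1$, $\Gamma$ is discrete and geometrically finite, and $\Lambda$ contains a round circle.
\end{enumerate}
\end{thm}

Finally, Zariski density alone is not sufficient in any degree.

\begin{thm}\label{thm:exist}
Let $\Gamma\subset SO^+(n-1,1)$ be discrete and irreducible, and let $\Lambda$ have upper box dimension less than $1$. Then $\dim\Val_k^\Gamma=\infty$ for all $1\le k\le n-1$.
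\end{thm}

These theorems do not cover every discrete group in degrees $2\le k\le n-2$. For instance, we do not know whether $\Val_k^\Gamma=0$ for a Zariski dense convex cocompact group whose limit set has dimension in $[1,k)$ and contains no circle.

The plan is as follows. In Section \ref{sec:mixed} we evaluate valuations on differences of support functions, and show that a certain vanishing condition is algebraic. Section \ref{sec:nonex} contains the main observation: if many boosted copies of one bump function are placed along the light cone, their sum is a difference of two uniformly bounded support functions. Such sums tend to zero, while invariance keeps the value of the valuation away from zero. They take over the role of the double cone in \cite{AF}. Groups of the first kind are treated in Section \ref{sec:first}, invariant valuations are constructed in Section \ref{sec:exist}, and Section \ref{sec:appl} gives examples.

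\section{Computing valuations on differences of support functions}\label{sec:mixed}

In Sections \ref{sec:mixed}--\ref{sec:first} we may and do take valuations to be real. Euclidean norms are written $\|\cdot\|$, while $\perp$ refers to $Q$. Functions on $V^*$ are positively $1$-homogeneous unless stated otherwise. Supports, neighborhoods and smoothness refer to $V^*\setminus0$. A vector $v\in V$ is a linear function on $V^*$, so that $|v|$ is the support function of $[-v,v]$. The group $GL(V)$ acts on functions so that $gh_K=h_{gK}$. For $e\in V\setminus0$, functions on $\{e>0\}$ are identified with functions on the affine chart $\{e=1\}$.

\subsection{The polarization}

Let $\cD$ be the space of functions $h_K-h_L$. It contains the smooth functions. A sequence in $\cD$ \emph{converges boundedly} if it converges uniformly on the unit sphere and has the form $h_{K_m}-h_{L_m}$ with all $K_m,L_m$ in one ball. Examples are $C^2$-convergent sequences of smooth functions, and the mollifications of $f\in\cD$ over $SO(n)$.

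Fix $\phi\in\Val_k$, $1\le k\le n-1$. We use the following facts.
\begin{enumerate}
\item[(F1)] There is a unique symmetric $k$-linear form $T$ on $\cD$ with $T(h_K,\dots,h_K)=\phi(K)$ \cite{McM77,GW}. It vanishes if one argument is linear. By the polarization formula and Blaschke's selection theorem, it is jointly continuous under bounded convergence.
\item[(F2)] $T$ vanishes if two arguments have disjoint supports. This is due to Alesker \cite{Al} for smooth arguments, and follows in general by mollification.
\item[(F3)] If $\phi$ vanishes on all bodies of dimension at most $k+1$, then $\phi=0$. For even $\phi$, dimension $k$ suffices \cite{Kl,Sch96}.
\item[(F4)] On a subspace $F$ of dimension $k+1$ one has $\phi(K)=\int\beta_F\,dS_K$, where $\beta_F$ is a continuous function on $F^*$, unique up to a linear function \cite{McM80}.
\end{enumerate}
By (F2), in $T(f,f_2,\dots,f_k)$ the functions $f_j$ need only be given near $\supp f$. As in \cite{Kn21}, $\supp\phi$ is the smallest closed cone in $V^*\setminus0$ such that $T(f,\cdot,\dots,\cdot)=0$ whenever $f$ vanishes near it.

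\begin{lem}\label{lem:restrict}
Let $2\le j\le k$. If $f\in\cD$ vanishes on $P=\{v_2=\dots=v_j=0\}$, then $T(f,|v_2|,\dots,|v_j|,\cdot,\dots,\cdot)=0$.
\end{lem}
\begin{proof}
Suppose first that $f$ vanishes near $P$. After mollifying and using a partition of unity, $f$ is supported in a half-space $\{\pm v_i>0\}$. There $|v_i|$ is linear, and (F1), (F2) apply. In general, the functions $(f-\eps\|\cdot\|)_+-(-f-\eps\|\cdot\|)_+$ vanish near $P$. They converge to $f$ boundedly, because $(h-h')_+=\max(h,h')-h'$.
\end{proof}

For $k\ge2$ and $v\ne0$ put $\phi^v(K)=T(|v|,h_K,\dots,h_K)$. By the lemma, $\phi^v\in\Val_{k-1}(V/\R v)$. The projection formula for mixed volumes \cite[Theorem 5.3.1]{Sch}, extended by linearity and density, gives:
\begin{enumerate}
\item[(F5)] If $v\in F$, the function which (F4) attaches to $\phi^v$ on $F/\R v$ is a positive multiple of the restriction of $\beta_F$ to $\{v=0\}$.
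\end{enumerate}

\subsection{An algebraic set attached to a valuation}

For $\bv=(v_2,\dots,v_k)\in V^{k-1}$ put
\[
u_\bv(f)=T(f,|v_2|,\dots,|v_k|).
\]
When $k=1$, the tuple is empty and $u_\bv=T$. Let $f$ be smooth with support in $\{e>0\}$, and let $p_j$ be polynomials. For large $M$, the functions $e\,p_j(v_j/e)$ and $\frac12\int_{-M}^M|v_j-te|\,p_j''(t)\,dt$ differ near $\supp f$ by a linear function. The Riemann sums converge boundedly, so
\begin{equation}\label{eq:ridge}
T\big(f,e\,p_2(v_2/e),\dots,e\,p_k(v_k/e)\big)=2^{1-k}\int_{\R^{k-1}}u_{\bv-\bt e}(f)\prod_jp_j''(t_j)\,d\bt .
\end{equation}
The integrand is continuous and compactly supported. By Lemma \ref{lem:restrict}, for $\rho\in C^\infty(\R^{k-1})$,
\begin{equation}\label{eq:mult}
\rho(\bt)\,u_{\bv-\bt e}(f)=u_{\bv-\bt e}\big(\rho(\bv/e)f\big).
\end{equation}
The next lemma is a variant of Knoerr's description of Goodey--Weil distributions \cite{Kn25}.

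\begin{lem}\label{lem:B}
On each affine chart there is a tensor-valued distribution $B$ of order at most $2$ such that, for smooth $f,f_2,\dots,f_k$ with $f$ compactly supported in the chart,
\[
T(f,f_2,\dots,f_k)=B(f\,D^2f_2\otimes\dots\otimes D^2f_k).
\]
\end{lem}
\begin{proof}
Define $B$ by requiring this identity for quadratic $f_2,\dots,f_k$. Its order is at most $2$ by (F1). If the chart is $\{e=1\}$ and $f_j=p_j(v_j)$, then by \eqref{eq:ridge} and \eqref{eq:mult} the left side equals $T(f\prod_jp_j''(v_j),v_2^2/2,\dots,v_k^2/2)$, which is the right side. Such $f_j$ span the polynomials, which are $C^2$-dense on compact sets.
\end{proof}

Let $Z\subset V^k$ be the set of all $(e,\bv)$ such that $u_{\bv-\bt e}(f)=0$ for all $\bt\in\R^{k-1}$ and all smooth $f$ supported in $\{e\ne0\}$. Every linear map that preserves $\phi$ preserves $Z$.

\begin{prop}\label{prop:alg}
The set $Z$ is real algebraic.
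\end{prop}
\begin{proof}
For $f$ supported in $\{e>0\}$, \eqref{eq:ridge} and \eqref{eq:mult} give
\[
T\big(\rho(\bv/e)f,v_2^2/e,\dots,v_k^2/e\big)=\int\rho(\bt)\,u_{\bv-\bt e}(f)\,d\bt ,
\]
and the same applies to $-e$. So $(e,\bv)\in Z$ if and only if $T(f,v_2^2/e,\dots,v_k^2/e)=0$ for all smooth $f$ supported in $\{e\ne0\}$.

Cover the sphere by charts chosen independently of $e$. In each of them $D^2(v^2/e)=2e^{-3}(e\,dv-v\,de)^2$. The condition therefore says that the distribution
\[
f\mapsto B\Big(f\bigotimes_j(e\,dv_j-v_j\,de)^2\Big)
\]
is supported in $\{e=0\}$. As its order is at most $2$, this holds if and only if it vanishes on $e^3f$ for every test function $f$. For each $f$, this is a polynomial equation in $(e,\bv)$.
\end{proof}

\begin{prop}\label{prop:zero}
Let $Q$ be non-degenerate and indefinite. If $(e,\bv)\in Z$ whenever $Q(e)=0$ and $v_2,\dots,v_k\in e^\perp$, then $\phi=0$.
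\end{prop}
\begin{proof}
Let $e\ne0$ be null, and let $v_2,\dots,v_k\in e^\perp$ be a basis of a non-degenerate subspace $E$. Then $E^\perp$ is non-degenerate and contains $e$, so it has a basis of null vectors $e_i$. The distribution $u_\bv$ is supported in each $\{e_i=0\}$ and in each $\{v_j=0\}$, so it is zero. This finishes the case $k=1$. For $k\ge2$, continuity gives $u_\bv=0$ for all $v_2,\dots,v_k\in e^\perp$.

Let $\dim F=k+1$. Applying (F5) $k-1$ times and then (F4), we see that $\beta_F$ is linear on every $2$-plane in $F^*$ containing $\eta=Q(e,\cdot)|_F$. Thus $\beta_F(\xi+t\eta)=\beta_F(\xi)+t\beta_F(\eta)$ for all $\xi,t$. These $\eta$ span $F^*$, so $\beta_F$ is linear. Now apply (F3).
\end{proof}

\section{The non-existence of invariant valuations for large subgroups}\label{sec:nonex}

Let $G=SO^+(p,q)$, $p\ge2$, $q\ge1$, and put $d=n-2$. Choose a basis $e,x_1,\dots,x_d,y$ of $V$ in which $e,y$ are null, $Q(e,y)=-2$, and the $x_i$ form an orthogonal basis of $\{e,y\}^\perp$, with $Q(x_i)=1$ for $i<p$. For $t\in\R^{p-1}\subset\R^d$ and $r>0$ define $g=g_{t,r}\in G$ by
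\[
ge=re,\qquad gx_i=x_i-t_ie,\qquad gy=r^{-1}\big(y-2\langle t,x\rangle+\|t\|^2e\big),
\]
where $\langle t,x\rangle=\sum t_ix_i$. If $q=1$ we take $o=(e+y)/2$ as the base point. Then $(t,r)\mapsto g_{t,r}o$ is the upper half-space model of $\HH$.

\subsection{Sums of boosted bump functions}

Call a finite family of pairs $(t_i,r_i)$ \emph{$D$-separated} if $\|t_i-t_j\|\ge D(r_i+r_j)$ for $i\ne j$.

\begin{lem}\label{lem:bumps}
Let $f$ be smooth and supported in $\{e\ne0\}$. There is $D$ such that for every $D$-separated family, the summands of
\[
\tilde f=\sum_ir_i\,g_{t_i,r_i}f
\]
have disjoint supports. Along any sequence of such families with $t_i$ uniformly bounded and $\max_ir_i\to0$, the functions $\tilde f$ converge to $0$ boundedly.
\end{lem}
\begin{proof}
The two half-spaces can be treated separately, so let $\supp f\subset\{e>0\}$. We work in the chart $\{e=1\}$, with coordinates $(x,y)$. The $i$-th summand is $r_i^2f(X_i,Y_i)$, where
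\[
X_i=\frac{x-t_i}{r_i},\qquad Y_i=\frac{y-2\langle t_i,x\rangle+\|t_i\|^2}{r_i^2}
\]
are affine coordinates. Note that $r_i^2(Y_i-\|X_i\|^2)=y-\|x\|^2$ for every $i$. Choose $M\ge1$, depending only on $f$, so that the $i$-th summand is supported in $\Omega_i=\{\|X_i\|<M,\ |Y_i|<M\}$. Put $D=3M$. On $\Omega_i$ we have, for $j\ne i$,
\[
r_j^2Y_j=y-\|x\|^2+\|x-t_j\|^2\ge-2M^2r_i^2+(2Mr_i+3Mr_j)^2>Mr_j^2 .
\]
In particular the $\Omega_i$ are disjoint.

Let $\theta\ge0$ be the convex $C^1$ function on $\R$ which vanishes on $[M,\infty)$, equals $(M-Y)^2$ on $[-M,M]$, and is affine on $(-\infty,-M]$. The function
\[
H=\|x\|^2+\max_ir_i^2\,\theta(Y_i)
\]
is convex. On $\Omega_i$ it equals $r_i^2(\|X_i\|^2+Y_i^2)$ plus an affine function. Hence $CH+\tilde f$ is convex on each $\Omega_i$, with $C$ depending only on $f$.

If the $t_i$ are bounded and $r_i\le1$, all $\Omega_i$ lie in a fixed ball. On this ball $H$ and its subgradients are bounded independently of the family, since $\theta$ is Lipschitz. So the affine functions supporting $H$ at points of the ball form a uniformly bounded subset of $V$. Let $L$ be its closed convex hull; then $h_L=H$ on the ball. The function $Ch_L+\tilde f$ is locally convex on $V^*\setminus0$, so it is a support function. Finally $|\tilde f|\le\max_ir_i^2\,\sup|f|$ on the chart.
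\end{proof}

\subsection{Groups with a recurrent horocycle}

In this subsection $t\in\R$ stands for $(t,0,\dots,0)$, and $\operatorname{Leb}$ is Lebesgue measure.

\begin{prop}\label{prop:horo}
Let $\Gamma\subset G$ be closed and Zariski dense. Suppose that for some choice of the basis and some compact $\cC\subset G$,
\begin{equation}\label{eq:rec}
\limsup_{r\to0}\ \operatorname{Leb}\{t\in[0,1]:g_{t,r}\in\Gamma\cC\}>0 .
\end{equation}
Then $\Val_k^\Gamma=0$ for $1\le k\le n-2$.
\end{prop}
\begin{proof}
Let $\phi\in\Val_k^\Gamma$. By compactness there is $g_0\in\cC$ such that \eqref{eq:rec} holds with any neighborhood of $g_0$ in place of $\cC$. Take $v_2,\dots,v_k\in\Span(x_2,\dots,x_d)$, $\bs\in\R^{k-1}$, and a smooth $f$ supported in $\{e\ne0\}$. The function
\[
\Theta(g)=u_{g(\bv-\bs e)}(gf)
\]
is continuous and left $\Gamma$-invariant on $G$. We claim that $\Theta(g_0)=0$.

Otherwise, changing the sign of $f$ if necessary, $\Theta\ge\eps>0$ near $g_0$. Then for a sequence $r\to0$ there are at least $c/r$ points $t_i\in[0,1]$, at mutual distances at least $2Dr$, with $\Theta(g_{t_i,r})\ge\eps$. Here $c>0$ is independent of $r$. Since $g_{t,r}(\bv-\bs e)=\bv-r\bs e$ does not depend on $t$,
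\[
u_{\bv-r\bs e}\Big(\sum_ir\,g_{t_i,r}f\Big)=r\sum_i\Theta(g_{t_i,r})\ge c\eps .
\]
The left side tends to $0$ by Lemma \ref{lem:bumps} and (F1). This proves the claim.

It follows that $g_0(e,\bv)\in Z$ whenever all $v_j$ lie in $\Span(e,x_2,\dots,x_d)=\{e,x_1\}^\perp$. The set $Z$ is $\Gamma$-invariant, so it is $SO(Q)$-invariant by Proposition \ref{prop:alg}. By Witt's theorem, $(e,\bv)\in Z$ whenever all $v_j\in\{e,w\}^\perp$ for some $w\in e^\perp$ with $Q(w)>0$; the reflection in $w$ corrects the determinant if necessary. As $k\le d$, these $\bv$ fill a neighborhood of $(x_2,\dots,x_k)$ in $(e^\perp)^{k-1}$. Since $Z$ is algebraic, it contains $\{e\}\times(e^\perp)^{k-1}$. Finally $SO(Q)$ is transitive on the non-zero null vectors, and Proposition \ref{prop:zero} gives $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
We verify \eqref{eq:rec}. In case (a) let $G_1=G$. In case (b) let $G_1$ be the standard subgroup, and choose the basis so that it is the group of $\Span(e,x_1,y)$. Then $g_{t,r}\in G_1$, and for some closed $\Gamma_1\subset\Gamma\cap G_1$ the space $\Gamma_1\backslash G_1$ has an invariant probability measure. Choose a compact $\cC\subset G_1$ whose image has measure at least $\frac12$. For each $r$, the mean of $\operatorname{Leb}\{t\in[0,1]:hg_{t,r}\in\Gamma_1\cC\}$ over $h\in\Gamma_1\backslash G_1$ is at least $\frac12$. By Fatou's lemma, the upper limit as $r\to0$ is positive for some $h$. Replace the basis by its image under $h$, and $\cC$ by $\cC h^{-1}$.

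In case (c) we use the simplest form of the Dani--Margulis non-divergence argument. By geometric finiteness \cite{Bow}, there is a countable $\Gamma$-invariant family of disjoint horoballs $\{z\in\HH:-Q(z,\ell)<1\}$ such that $\Gamma$ is cocompact on the part of the convex hull of $\Lambda$ outside the smaller horoballs $\{-Q(z,\ell)<\frac19\}$. Choose the basis so that the circle is the $t$-axis together with $\infty$, and $0$ is not the center of a horoball. Then all points $g_{t,r}o$ lie in the convex hull. Moreover $g_{0,r}o$ lies in no horoball for some arbitrarily small values of $r$. Fix such an $r$.

For each horoball, $P(t)=-Q(g_{t,r}o,\ell)$ is a positive polynomial of degree at most $2$ with $P(0)\ge1$. The set $\{P<\frac19\}$ is contained in the middle third of the interval $\{P<1\}$. If it meets $[0,1]$, then the left third lies in $[0,1]$. The intervals $\{P<1\}$ are disjoint, so the smaller horoballs account for at most half of $[0,1]$. This gives \eqref{eq:rec}.
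\end{proof}

\subsection{Groups with a divergent Poincar\'e series}

\begin{prop}\label{prop:div}
Let $\Gamma\subset SO^+(n-1,1)$ be discrete and irreducible, and $k\ge1$. If $\cP_\Gamma(k)=\infty$, then $\Val_k^\Gamma=0$.
\end{prop}
\begin{proof}
Let $\delta$ be the exponent of convergence of $\cP_\Gamma$, so $k\le\delta\le n-2$. Suppose $0\ne\phi\in\Val_k^\Gamma$. By irreducibility, $\supp\phi$ lies in no hyperplane. Using (F2) and polarization, for each $g\in G$ we find a smooth $f$ supported in $\{e\ne0\}$ such that
\[
\Theta_f(g):=T(gf,\dots,gf)\ne0 .
\]
The stabilizer $G_o$ of $o$ is compact. So there are finitely many such functions $f_1,\dots,f_m$ with $\max_j|\Theta_{f_j}|\ge\eps>0$ on $\Gamma G_o$. Let $D$ serve for all of them in Lemma \ref{lem:bumps}.

Consider a $D$-separated family of points $(t_i,r_i)$ of the orbit $\Gamma o$, so that $g_{t_i,r_i}\in\Gamma G_o$. Split it into $2m$ subfamilies, on each of which $\pm\Theta_{f_j}(g_{t_i,r_i})\ge\eps$ with a fixed $j$ and a fixed sign. For each subfamily, (F2) gives
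\[
|T(\tilde f_j,\dots,\tilde f_j)|=\Big|\sum_ir_i^k\,\Theta_{f_j}(g_{t_i,r_i})\Big|\ge\eps\sum_ir_i^k .
\]
By Lemma \ref{lem:bumps}, we conclude that
\begin{equation}\label{eq:small}
\sum_ir_i^k\to0
\end{equation}
along every sequence of $D$-separated families in $\Gamma o$ with $t_i$ bounded and $\max_ir_i\to0$.

For $A\ge D$, let $\Lambda_A$ be the set of points of the ball $B(0,A)\subset\R^d$ which lie in balls $B(t,Ar)$, $(t,r)\in\Gamma o$, with arbitrarily small $r$. The sets $\Lambda_A$ increase to $\Lambda_c\setminus\{\infty\}$, where $\Lambda_c$ is the conical limit set. By the Vitali covering lemma, for every $r_0>0$ there are disjoint balls $B(t_i,Ar_i)$ of this kind, meeting $\Lambda_A$ and with $r_i<r_0$, such that the $B(t_i,5Ar_i)$ cover $\Lambda_A$. Their finite subfamilies are $D$-separated. To contradict \eqref{eq:small}, it remains to bound $\sum_i r_i^k$ from below for some fixed $A$.

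The group is non-elementary. If $\delta>k$, the Bishop--Jones theorem $\dim_H\Lambda_c=\delta$ \cite{BJ} shows that some $\Lambda_A$ has positive $k$-dimensional Hausdorff content, which gives the bound. If $\delta=k$, the series diverges at $\delta$, so the Patterson--Sullivan measure $\mu$ is carried by $\Lambda_c$ \cite[Th\'eor\`eme 1.7]{Rob}. As $\supp\mu=\Lambda$, some $\Lambda_A$ has positive measure. Sullivan's shadow lemma \cite{Rob} gives $\mu(B(t_i,5Ar_i))\le C_Ar_i^k$, and the bound follows again.
\end{proof}

\section{Finding the invariant valuations of a group of the first kind}\label{sec:first}

Here $\Gamma\subset G=SO^+(n-1,1)$ is of the first kind, and $\phi\in\Val_k^\Gamma$ with $2\le k\le n-1$. We identify non-degenerate subspaces with their duals by $Q$, and write $V_+$ for the closed future cone. For a null vector $\ell\ne0$, let $N_\ell$ be the unipotent group whose Lie algebra consists of the maps
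\[
\ell\wedge b:\ x\mapsto Q(x,\ell)b-Q(x,b)\ell,\qquad b\in\ell^\perp .
\]
The first lemma is an instance of Mautner's argument.

\begin{lem}\label{lem:mautner}
For every null $\ell\ne0$, both $\phi|_{\ell^\perp}$ and $\phi^\ell$ are $N_\ell$-invariant.
\end{lem}
\begin{proof}
Attracting fixed points of loxodromic elements are dense in $\Lambda$. By continuity we may thus assume that $\gamma\ell=R\ell$, with $\gamma\in\Gamma$ and $R>1$. For $\nu\in N_\ell$, the elements $\nu_m=\gamma^{-m}\nu\gamma^m$ tend to the identity. By invariance,
\begin{align*}
\phi(\nu K)-\phi(K)&=(\phi\circ\nu_m-\phi)(\gamma^{-m}K),\\
\phi^\ell(\nu K)-\phi^\ell(K)&=R^{-m}(\phi^\ell\circ\nu_m-\phi^\ell)(\gamma^{-m}K).
\end{align*}
The valuations in parentheses tend to $0$ uniformly on bodies of bounded diameter. If $K\subset\ell^\perp$, then $\gamma^{-m}K$ stays bounded, so the first difference is zero. For any $K$, parallel hyperplanes cut $\gamma^{-m}K$ into $O(R^m)$ pieces of bounded diameter. By additivity the second difference is zero as well.
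\end{proof}

\begin{lem}\label{lem:beta}
Let $F$ be a Lorentzian subspace of dimension $k+1$. On $F\cap\{Q\ge0\}$, the function $\beta_F$ is a multiple of $\sqrt Q$ plus a linear function.
\end{lem}
\begin{proof}
Write $\beta=\beta_F$. Let $\ell\in F$ be null and $b\in F\cap\ell^\perp$. The element $\exp(\ell\wedge b)$ acts on $F/\R\ell$ with determinant one. By Lemma \ref{lem:mautner}, (F4) and (F5), the function $\beta(\xi-Q(\xi,b)\ell)-\beta(\xi)$ is linear in $\xi\in F\cap\ell^\perp$. It vanishes at $\xi=\ell$. So for spacelike $w\in F\cap\ell^\perp$, the increment $\beta(w+(s+s')\ell)-\beta(w+s\ell)$ is independent of $s$. By continuity,
\begin{equation}\label{eq:affine}
s\mapsto\beta(w+s\ell)\quad\text{is affine.}
\end{equation}

Restrict $\beta$ to a Lorentzian subspace of dimension $3$, with coordinates in which $Q=\xi_1^2-\xi_0\xi_2$. The spacelike rays with $\xi_0>0$ are parametrized by
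\[
\xi(s,t)=\big(1,\tfrac{s+t}2,st\big)=(1,t,t^2)+(s-t)\big(0,\tfrac12,t\big),\qquad s>t .
\]
By \eqref{eq:affine} and homogeneity, $\beta(\xi(s,t))$ is affine in $s$, and similarly in $t$. So it is locally a combination of $1,s,t,st$. Since $\sqrt Q=(s-t)/2$, this means that $\beta$ is locally a multiple of $\sqrt Q$ plus a linear function. Every spacelike vector has $\xi_0>0$ in suitable coordinates, and $\{Q>0\}$ is connected. By analyticity one such formula holds on the whole spacelike part of the subspace.

Every $2$-plane in $F$ lies in a Lorentzian $3$-space. So on $F\cap\{Q>0\}$ the even part of $\beta$ is a constant multiple of $\sqrt Q$, and the odd part is affine on every segment. This set is open and connected, so the odd part is linear on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}(c)]
Take $F=V$. By Lemma \ref{lem:beta}, exactly one choice of $\beta_V$ is a multiple of $\sqrt Q$ on $\{Q\ge0\}$. By uniqueness it is $\Gamma$-invariant. The converse is clear. Write $\beta(\pm z)=e^{\dist(\Gamma o,z)}w_\pm(z)$ for $z\in\HH$. Since $\|z\|$ is comparable to $e^{\dist(o,z)}$, continuity of $\beta$ at the light cone means precisely that $w_\pm\in C_0(\Gamma\backslash\HH)$.
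\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}(a)]
Let $2\le k\le n-2$. We treat the two parities separately.

\emph{Even valuations.} On a non-degenerate $k$-plane $\Pi$, $\phi$ is a multiple $\kappa(\Pi)$ of the volume defined by $Q$. By Lemma \ref{lem:mautner}, $\kappa(\nu\Pi)=\kappa(\Pi)$ whenever $\nu\in N_\ell$ and $\ell$ lies in $\Pi$ or in $\Pi^\perp$. One of these two spaces is Lorentzian of dimension at least $2$, so it has a null basis $\ell_i$. Let $b_j$ be a basis of the other, and let both bases depend smoothly on $\Pi$, locally. The maps
\[
\Pi\mapsto\exp\big(t_{ij}\,\ell_i(\Pi)\wedge b_j(\Pi)\big)\Pi
\]
preserve $\kappa$. Their derivatives at $t_{ij}=0$ span the tangent space to the Grassmannian, so their compositions carry $\Pi$ to every nearby plane. Thus $\kappa$ is locally constant, and hence $G$-invariant. Non-degenerate planes are dense, so $\phi$ is $G$-invariant by (F3). By \eqref{eq:AF}, $\phi=0$.

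\emph{Odd valuations.} We first show that $\supp\phi\subset V_+\cup(-V_+)$. Let $v$ be timelike. Any $(k+1)$-dimensional $F\ni v$ is Lorentzian, and $\beta_F$ may be taken odd. By Lemma \ref{lem:beta} it is linear on $F\cap v^\perp$. Hence $\phi^v=0$ by (F5) and (F3).

Now let $\xi$ be spacelike, and choose a chart $\{e=1\}$ through $\xi$. If $v\in\xi^\perp$ is timelike, so is $v-te$ for small $t$. By \eqref{eq:ridge}, $T(f,v^2/e,v_3^2/e,\dots,v_k^2/e)=0$ for all $v_j$ and all $f$ supported near $\xi$. The squares of finitely many such $v$ span the quadratic forms on the chart. So the distribution $B$ of Lemma \ref{lem:B} vanishes near $\xi$, and $\xi\notin\supp\phi$.

Next we separate the two cones. Let $\sigma_+\ge0$ be smooth, $0$-homogeneous, equal to $1$ near $V_+\setminus0$, and supported in an open half-space. Put $\sigma_-(\xi)=\sigma_+(-\xi)$. For $K$ in a fixed ball and all large $A$, the product rule for the Hessian shows that $\sigma_\pm h_K+A\|\cdot\|$ is the support function of a body $K_A$. This operation is continuous and commutes with maxima and minima of support functions. So $K\mapsto\phi(K_A)$ is a continuous valuation on that ball. It is a polynomial in $A$, whose constant term
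\[
\phi_\pm(K)=T(\sigma_\pm h_K,\dots,\sigma_\pm h_K)
\]
is therefore a continuous valuation too.

By what we know about $\supp\phi$, the cutoff may be changed in each argument separately without changing the value. Hence $\phi_\pm$ is $\Gamma$-invariant. It is also translation-invariant. Indeed $k\ge2$, so we may take the second cutoff supported inside the region where the first equals $1$, and then drop the first by (F2).

By (F2) again, $\phi=\phi_++\phi_-$. Since $\phi$ is odd, $\phi_-(K)=-\phi_+(-K)$. So $\phi_+-\phi_-$ is an even element of $\Val_k^\Gamma$, and therefore zero. Thus $\phi=2\phi_+=2\phi_-$ is supported both in $V_+$ and in $-V_+$, and $\phi=0$.
\end{proof}

Part (b) is a special case of Theorem \ref{thm:growth}, whose proof is completed in Section \ref{sec:one}.

\section{Constructing invariant valuations for small subgroups}\label{sec:exist}

We return to complex valuations, and now identify $V^*$ with $V=\R^n$ by the standard scalar product. The Euclidean complement of a subspace $F$ is $F^\circ$, and $\hat a(v)=\int a(\xi)e^{-i\langle\xi,v\rangle}d\xi$. By the Cartan decomposition, for each $g\in G=SO^+(n-1,1)$ there is a unit null vector $u_g\in V_+$ such that
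\begin{equation}\label{eq:cartan}
\dist(gv,\R u_g)\le\|v\|\quad(v\in V),\qquad\langle u_g,\xi\rangle\ge1/\sqrt2\quad(\xi\in o+V_+).
\end{equation}

\subsection{Poincar\'e series of valuations}

Let $1\le k\le n-1$, and let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues. The Hessian measure $\sigma_k(D^2h)\,d\xi$ extends by weak continuity to all convex functions $h$ on $\R^n$. For $h=h_K$ it equals $\binom{n-1}kt^{n-1-k}dt\,dS_k(K,\cdot)$ in polar coordinates, where $S_k$ is the $k$-th area measure \cite{CH,Sch}. So each Schwartz function $a$ on $\R^n$ defines an element of $\Val_k$,
\[
\phi_a(K)=\int_{\R^n}a\,\sigma_k(D^2h_K)\,d\xi .
\]
If $K\subset F$, the measure is invariant under translations by $F^\circ$. Hence $\phi_a$ vanishes on bodies in a hyperplane $F$ whenever $\hat a|_F=0$. If $\dim F=k$, the measure is $\vol_k(K)$ times Lebesgue measure on $F^\circ$, so
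\begin{equation}\label{eq:klain}
\phi_a(K)=\vol_k(K)\int_{F^\circ}a=(2\pi)^{-k}\vol_k(K)\int_F\hat a .
\end{equation}

\begin{prop}\label{prop:series}
Let $\Gamma$ be discrete with $\cP_\Gamma(1)<\infty$. Suppose that $\hat a$ vanishes on $\ell^\perp$ for all $\ell$ in a $\Gamma$-invariant set of non-zero null vectors which spans $V$. If $k\ge2$, suppose also that $\supp a\subset o+V_+$. Then
\[
\Phi_a(K)=\sum_{\gamma\in\Gamma}\phi_a(\gamma K)
\]
converges uniformly for $K$ in the unit ball, and so $\Phi_a\in\Val_k^\Gamma$.
\end{prop}
\begin{proof}
Fix a basis of $V$ in the given set. For each $\gamma$, one of its members $\ell$ satisfies $\|\gamma\ell\|\ge c\|\gamma\|$. The distance from $\gamma x$ to $(\gamma\ell)^\perp$ is $|Q(x,\ell)|/\|\gamma\ell\|$. So $L_1=\gamma K$ is within distance $\eps=C/\|\gamma\|$ of its Euclidean projection $L_0$ to $(\gamma\ell)^\perp$, and $\phi_a(L_0)=0$. It suffices to show that $|\phi_a(L_1)-\phi_a(L_0)|\le C\eps$ when $\eps\le1$.

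For $k=1$ this is clear, since $\phi_a(L)=\int h_L\,\Delta a$. Let $k\ge2$. By approximation we may assume that $L_t=(1-t)L_0+tL_1$ has a smooth support function $h_t$ and lies within distance $3$ of $\R u_\gamma$. The tensor $\sigma_k^{ij}(D^2h_t)$ of first derivatives of $\sigma_k$ is divergence-free and non-negative, with trace $(n-k+1)\sigma_{k-1}(D^2h_t)$. Integrating by parts twice,
\begin{equation}\label{eq:deriv}
\Big|\frac d{dt}\phi_a(L_t)\Big|=\Big|\int(h_1-h_0)\sum_{i,j}\sigma_k^{ij}(D^2h_t)\,\partial_i\partial_ja\Big|\le C\eps\int\|\xi\|\,\|D^2a\|\,\sigma_{k-1}(D^2h_t).
\end{equation}

Let $z$ maximize $\langle u_\gamma,\cdot\rangle$ on $L_t$, and let $U$ be a ball of radius $\frac15$ centered at $\xi_0\in o+V_+$. For $\xi\in U$ write $\nabla h_t(\xi)-z=w-\tau u_\gamma$, with $\tau\ge0$ and $\|w\|\le6$. We have $\langle\nabla h_t(\xi)-z,\xi\rangle\ge0$, and $\langle u_\gamma,\xi\rangle\ge\frac12$ by \eqref{eq:cartan}. So $\tau\le12\|\xi\|$, and $\|\nabla h_t-z\|\le M:=C\|\xi_0\|$ on $U$. The map $\xi\mapsto\xi+(\nabla h_t(\xi)-z)/M$ is injective, has Jacobian $\sum_jM^{-j}\sigma_j(D^2h_t)$, and sends $U$ into a ball of radius $2$. Therefore $\int_U\sigma_{k-1}(D^2h_t)\le C\|\xi_0\|^{k-1}$. Since $a$ is a Schwartz function, the last integral in \eqref{eq:deriv} is bounded independently of $K$, $\gamma$ and $t$.
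\end{proof}

\subsection{The case $k=1$}\label{sec:one}

\begin{proof}[Proof of Theorems \ref{thm:growth} and \ref{thm:first}(b)]
The vanishing statement is Proposition \ref{prop:div}. Suppose $\cP_\Gamma(1)<\infty$. For a ball $U\subset\HH$, choose a non-zero $\hat a\ge0$ in $C_c^\infty(\R_{>0}U)$. It vanishes on all null hyperplanes, so $\Phi_a\in\Val_1^\Gamma$. By \eqref{eq:klain}, $\Phi_a([0,v])$ is positive for some $v\in U$, and zero for $v\in\HH\setminus\Gamma U$. Balls with disjoint images in $\Gamma\backslash\HH$ thus give linearly independent valuations.

Suppose that $\Gamma$ is reducible. If it preserves a proper non-degenerate subspace, it preserves a non-zero positive definite one. The mean width of the $Q$-orthogonal projection to the latter is invariant. Otherwise $\Gamma$ preserves a null line $\R\ell$ and no geodesic of $\HH$. Being discrete, it then fixes $\ell$, and the length of the interval $Q(K,\ell)$ is invariant. In both cases $\Val_1^\Gamma\ne0$. Moreover, in both cases $\Lambda$ lies in a proper subspace, so groups of the first kind are irreducible.
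\end{proof}

\subsection{The case of general $k$}

Let $\Gamma$ be as in Theorem \ref{thm:exist}, and regard $\Lambda$ as a set of unit vectors in $\partial V_+$. It spans $V$, and $\cP_\Gamma(1)<\infty$ by the Bishop--Jones theorem. Put
\[
X=\bigcup_{\ell\in\Lambda}\ell^\perp,\qquad\rho(v)=\dist(v,X)=\min_{\ell\in\Lambda}|Q(\ell,v)| .
\]
Choose $\alpha_0<\alpha<1$ and $2^{-j}$-nets $\Lambda_j\subset\Lambda$ with $\#\Lambda_j\le C2^{j\alpha_0}$. Covering by slabs shows that $X$ has measure zero.

We need functions supported in a cone whose Fourier transforms vanish on $X$. The construction follows the idea of Carleson's smooth analytic functions with prescribed boundary zeros \cite{Car}. Put $m=0$ on $X$, and
\[
m(v)=\prod_{j\ge0}\ \prod_{\ell\in\Lambda_j}\frac{-iQ(\ell,v)}{2^{-j\alpha}-iQ(\ell,v)}\qquad(v\notin X).
\]

\begin{lem}\label{lem:m}
The function $m$ is smooth, and all its derivatives have polynomial growth. For $\rho\ge1$, the function $m-1$ and its derivatives are $O(1/\rho)$. If $b\in C_c^\infty(o+V_+)$ and $\hat a=m\hat b$, then $a$ is a Schwartz function supported in $o+V_+$.
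\end{lem}
\begin{proof}
Each factor has the form $i\tau/(\eps+i\tau)$, so its modulus is at most $1$. It differs from $1$ by at most $\eps/|\tau|$, and the $l$-th derivative of its logarithm is $O(\eps|\tau|^{-l-1})$. The sum of all the $\eps$ is $\sum_j2^{-j\alpha}\#\Lambda_j<\infty$. Thus, off $X$,
\[
|m-1|\le C/\rho,\qquad\|D^lm\|\le C_l\,|m|\,(\rho^{-2}+\rho^{-2l})\quad(l\ge1).
\]
Let $\rho=\rho(v)\le1$. On each level $j$, some factor has modulus at most $2^{j\alpha}(\rho+2^{-j}\|v\|)$. Using the first $N$ levels with $2^{-j}\le\rho$, we get
\[
|m(v)|\le C_N(1+\|v\|)^N\rho^{N(1-\alpha)}
\]
for every $N$. So all derivatives of $m$ vanish to infinite order at $X$, and the first two assertions follow. In particular $a$ is a Schwartz function.

Write $-Q(\ell,v)=\langle\eta,v\rangle$, where $\eta\in V_+$. The corresponding factor is the Fourier transform of the measure $\delta_0-\eps e^{-\eps t}dt$ on the ray $\{t\eta:t\ge0\}$. Hence finite products of factors keep the support in $o+V_+$. They converge to $m$ almost everywhere and are bounded by $1$, so we may pass to the limit in $L^2$.
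\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Choose a spacelike $v_0\notin X$ and a spacelike $k$-plane $F_0\ni v_0$. Then $F_0^\circ$ meets the interior of $o+V_+$. Choose $b\ge0$ in $C_c^\infty(o+V_+)$ with $\int_{F_0^\circ}b>0$, and define
\[
\hat a_\lambda(v)=m(v)\,\hat b(v-\lambda v_0).
\]
By Lemma \ref{lem:m} and Proposition \ref{prop:series}, $\Phi_{a_\lambda}\in\Val_k^\Gamma$. We have $a_\lambda=e^{i\lambda\langle v_0,\cdot\rangle}b_\lambda$, where $\hat b_\lambda(w)=m(\lambda v_0+w)\hat b(w)$. As $\lambda\to\infty$, $b_\lambda\to b$ in the Schwartz space. To see this, use the bound on $m-1$ for $\|w\|\le\lambda\rho(v_0)/2$, and polynomial growth elsewhere.

Let $F$ be a $k$-plane containing a unit vector $v\notin X$, and let $K\subset F$ have unit volume. By \eqref{eq:klain},
\[
\kappa_\lambda(F):=\Phi_{a_\lambda}(K)=\sum_\gamma\vol_k(\gamma K)\int_{(\gamma F)^\circ}a_\lambda .
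\]
We claim that this converges uniformly for $\lambda\ge1$. Some $\ell$ in a fixed basis contained in $\Lambda$ has $\|\gamma^{-1}\ell\|\ge c\|\gamma\|$. Therefore
\[
\|\gamma v\|\ge|Q(v,\gamma^{-1}\ell)|\ge c\rho(v)\|\gamma\| .
\]
By \eqref{eq:cartan}, any $\xi\in o+V_+$ with $\langle\xi,\gamma v\rangle=0$ has $\|\xi\|\ge(\|\gamma v\|-1)/\sqrt2$. Since $b_\lambda$ is bounded in the Schwartz space, the terms are $O(\|\gamma\|^{-N})$ for every $N$, as claimed.

By the Riemann--Lebesgue lemma, on the open set $\{F\not\subset X\}$ the continuous functions $\kappa_\lambda$ converge pointwise to
\[
\sum_{\gamma:\ v_0\in\gamma F}\vol_k(\gamma K)\int_{(\gamma F)^\circ}b .
\]
This is positive at $F_0$, and zero outside a countable union of submanifolds of positive codimension. So the limit is discontinuous. But a finite-dimensional space of continuous functions is closed under pointwise limits. Hence $\dim\Val_k^\Gamma=\infty$.
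\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Integer matrices suffice}

The integer matrices form a lattice in $SO^+(p,q)$. By Theorem \ref{thm:lattice}, a continuous translation-invariant valuation which is invariant under them has no components of degree $1,\dots,n-2$. For $q=1$, Theorem \ref{thm:first} lists all such valuations.

\subsection{Both alternatives of Theorem \ref{thm:first} occur}

Let $\Gamma\subset SO^+(2,1)$ be the fundamental group of a $\mathbb Z^m$-cover of a closed hyperbolic surface. It is of the first kind, and $\cP_\Gamma(1)=\infty$ exactly when $m\le2$ \cite{Rees}. So $\Val_1^\Gamma$ is zero for $m\le2$ and infinite-dimensional for $m\ge3$.

\subsection{Geometrically finite groups}

Let $\Gamma$ be irreducible and geometrically finite. Then the Hausdorff and box dimensions of $\Lambda$ equal $\delta$, and $\cP_\Gamma(\delta)=\infty$ \cite{Sul,SU}. Hence $\Val_k^\Gamma=0$ for $1\le k\le\dim\Lambda$. Moreover, $\Gamma$ has non-zero invariant valuations in every degree if and only if $\dim\Lambda<1$.

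For $k\ge2$, divergence of $\cP_\Gamma(k)$ is not necessary for vanishing. The orientation-preserving Apollonian group in $SO^+(3,1)$ has $\delta\approx1.306$. It is Zariski dense and geometrically finite, and its limit set contains circles. By Theorem \ref{thm:lattice}(c), $\Val_1^\Gamma=\Val_2^\Gamma=0$.

\end{document}
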